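\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ww}{\mathcal{W}}

\begin{document}

\title[Diagonals in non-simple nuclear $C^*$-algebras]{Weighted topological graphs and\\
diagonals in non-simple nuclear $C^*$-algebras}
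\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every classifiable simple $C^*$-algebra is now known to contain a
$C^*$-diagonal. We consider the existence problem for diagonals in algebras
with arbitrary ideal structure, and solve it for the algebras which absorb the
Razak-Jacelon algebra $\Ww$ or the Cuntz algebra $\Oo_2$.

Our main result says that if $A$ is separable and nuclear and $\Dd$ is $\Ww$ or
$\Oo_2$, then $A\otimes\Dd\cong C^*(G)\otimes\Dd$ for an amenable principal
\'etale groupoid $G$. Hence $A\otimes\Dd$ has a $C^*$-diagonal. Nothing is
assumed about the ideals or traces of $A$, and $A$ need not be stable. We build
$G$ from a topological graph with weighted edges, and identify the algebras
using the classification theorems for $\Ww$-stable and $\Oo_2$-stable algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

By theorems of Kumjian \cite{Ku} and Renault \cite{Re08}, a Cartan subalgebra
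exhibits a $C^*$-algebra as the algebra of a twisted \'etale groupoid, and the
subalgebra is a $C^*$-diagonal exactly when the groupoid is principal. It is a
basic problem to decide which nuclear $C^*$-algebras have such subalgebras. Some
hypotheses are needed: Li and Renault found subhomogeneous algebras with no
Cartan subalgebra \cite{LRe}, and Barlak and Li proved that a separable nuclear
algebra with a Cartan subalgebra satisfies the UCT \cite{BL}.

For the simple algebras covered by the classification programme, the problem
has been solved. Li proved that they all have Cartan subalgebras \cite{L},
Sibbel and Winter found a diagonal with Cantor spectrum in $\Oo_2$ \cite{SW},
and Evington and Sibbel have recently shown that every classifiable simple
algebra has a diagonal \cite{ES}. The existence results in the literature for
non-simple algebras concern algebras of a special form, such as the AH-algebras
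with generalised diagonal connecting maps of \cite{LRa}.

There are, however, two classes of nuclear algebras which are classified
without any restriction on their ideals and without any $K$-theory. Kirchberg
proved that stable or unital $\Oo_2$-stable algebras are determined by their
ideal lattices \cite{Ki,G}, and a recent preprint proves that stable
$\Ww$-stable algebras are determined by their cones of lower semicontinuous
traces \cite{OAI}. The second class contains stably finite algebras, purely
infinite algebras, and algebras in which the two kinds of subquotient are mixed
over an arbitrary primitive ideal space. Our purpose here is to prove that
\emph{every separable nuclear $C^*$-algebra which absorbs $\Ww$ or $\Oo_2$ has
a $C^*$-diagonal}.

The task is to find a principal groupoid with given invariants. Two earlier
constructions come close. Harnisch and Kirchberg wrote stable $\Oo_2$-stable
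algebras as Cuntz-Pimsner algebras with commutative coefficients \cite{HK}; the
left actions in their bimodules need not come from maps of spaces, so this does
not give a groupoid, and there are no traces to control. Moodie and Robert
characterised the cones of traces of AF algebras \cite{MR}; these algebras have
diagonals, but all their ideals are generated by projections and they have no
purely infinite subquotients.

We use topological graphs with weighted edges. When there are infinitely many
loops at each vertex, the traces on the associated algebra correspond to the
superharmonic measures on the vertex space. Superharmonicity is an inequality,
so there is always room to add another edge of small weight, and we show that
each new edge can be made to enforce one prescribed relation among the measures.
After countably many steps only the measures we want survive. For this to work
the vertex space must have plenty of clopen sets, although it may be forced to
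have no compact open sets. We use a closed subset of the product of a
zero-dimensional space and a line.

This yields diagonals in stable algebras. A diagonal in $A\otimes\Kk$ does not
automatically give one in $A$, since it need not meet any hereditary subalgebra
isomorphic to $A$. For $\Oo_2$ we get round this by folding the ends of the
vertex space back into a compact set, and for $\Ww$ by showing that suitable
hereditary subalgebras are determined by their Cuntz classes.

In \S\ref{prelims} we fix notation and state the results we quote. In
\S\ref{graphs} we associate principal groupoids to a weighted graph, and compute
their ideals and traces (Propositions~\ref{prop:ideals} and~\ref{prop:traces}).
The vertex space is constructed in \S\ref{model} (Theorem~\ref{thm:model}) and
the edges in \S\ref{edges} (Theorem~\ref{thm:edges}). These two sections are
written for abstract cones because the proofs use nothing more, but we apply
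them only to the cones of given nuclear algebras; what we claim as new is the
existence theorem for diagonals. In \S\ref{compact} we obtain compact unit
spaces, and in \S\ref{main} we prove our main Theorem~\ref{thm:main}. The
preprint \cite{OAI} is used once, in the final proof, and the assertions about
$\Oo_2$ do not depend on it.

\section{Preliminaries}\label{prelims}

\subsection{Groupoids and diagonals}
Our spaces are second countable, locally compact and Hausdorff, and our
groupoids are in addition \'etale. For separable algebras, the
\emph{$C^*$-diagonals} are the inclusions $C_0(G^{(0)})\subset C^*_r(G,\Sigma)$
in which $\Sigma$ is a twist over a principal groupoid $G$ \cite{Ku,Re08}.
Taking products of twists shows that a minimal tensor product of diagonals is a
diagonal.

Suppose that $G$ is amenable and principal. Then $C^*(G)$ is nuclear \cite{ADR}.
For open $P\subset G^{(0)}$, the restriction $G|_P$ is amenable and principal,
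and $C^*(G|_P)$ is the hereditary subalgebra generated by $C_0(P)$. The map
$P\mapsto C^*(G|_P)$ is an isomorphism of the lattice of open invariant sets
onto the lattice of ideals \cite{Re91}.

\subsection{Cones of traces}
We write $T(A)$ for the cone of lower semicontinuous traces
$\tau:A_+\to[0,\infty]$. It is compact and Hausdorff in the topology for which
$\tau_n\to\tau$ if and only if
\[
\limsup\tau_n((a-\delta)_+)\le\tau(a)\le\liminf\tau_n(a)
\quad\text{for all $a\in A_+$ and $\delta>0$.}
\]
Each $\tau$ is densely finite on a unique ideal and infinite off that ideal, and
every densely finite lower semicontinuous trace on an ideal arises in this way;
see \cite[\S3]{ERS}. We put $d_\tau(a):=\lim_n\tau(a^{1/n})$.

For a space $Z$, let $C_c^+(Z)$ be the nonnegative functions in $C_c(Z)$. For
$f,g\in C_c^+(Z)$ we write $f\prec g$ if $f\le(g-\delta)_+$ for some $\delta>0$,
or equivalently if $g>f$ on $\supp f$. This relation is preserved by sums. There
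is a countable set $\Ff(Z)\subset C_c^+(Z)$ such that whenever $f\prec g$, some
$f'\in\Ff(Z)$ satisfies $f\prec f'\prec g$.

An element of $M(Z):=T(C_0(Z))$ is the same as an additive, positively
homogeneous map $\mu:C_c^+(Z)\to[0,\infty]$ with $\mu(0)=0$ and
$\mu(f)=\sup_\delta\mu((f-\delta)_+)$, and convergence can be tested on
$C_c^+(Z)$. It is also the same as an open set $O$ together with a Radon measure
on $O$: the value $\mu(f)$ is the integral of $f$ if $f$ vanishes off $O$, and
is $\infty$ otherwise. The next lemma is the corresponding standard fact for
groupoids.

\begin{lemma}\label{lem:groupoid traces}
Let $G$ be amenable and principal, with expectation
$\Phi:C^*(G)\to C_0(G^{(0)})$. The elements $\tau$ of $T(C^*(G))$ correspond
bijectively to the pairs $(P,m)$ consisting of an open invariant set $P$ and an
invariant Radon measure $m$ on $P$. Here $\tau(a)=\int\Phi(a)\,dm$ for positive
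$a\in C^*(G|_P)$, and $\tau(a)=\infty$ for all other positive $a$.
\end{lemma}

\begin{proof}
Invariance of $m$ implies that the formula defines a trace. Conversely, $\tau$
is densely finite on some $C^*(G|_P)$ and infinite elsewhere. It is finite on
$C_c(G|_P)$, which lies in the Pedersen ideal, and the trace identity shows that
its restriction to $C_c(P)$ is an invariant measure $m$. Since $G$ is principal,
a function in $C_c(G|_P\setminus P)$ is a sum of functions supported in
bisections with disjoint range and source, and $\tau$ vanishes on these. Thus
for $e\in C_c^+(P)$ the bounded functionals $a\mapsto\tau(eae)$ and
$a\mapsto\int\Phi(eae)\,dm$ agree. Now let $e$ run through an approximate
identity for $C_0(P)$.
\end{proof}

\subsection{Cu-cones}
By a \emph{Cu-cone} we mean an ordered semigroup $S$ which satisfies the axioms
O1--O6 of \cite{Ro13}, has real multiplication, and has a countable dense subset
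$S_0$. In particular, increasing sequences have suprema, every element is the
supremum of a sequence in $S_0$ which increases for the compact containment
relation $\ll$, and suprema and $\ll$ are compatible with addition and with
multiplication by positive scalars. We have $x=\sup_{t<1}tx$, and we put $0x:=0$.
Axiom O5 says:
\begin{equation}\label{eq:O5}
\text{if $u'\ll u\le y$, then there exists $z$ such that $u'+z\le y\le u+z$.}
\end{equation}

A \emph{functional} is a map $\lambda:S\to[0,\infty]$ which preserves $0$,
addition, order and suprema of increasing sequences. The functionals form a
compact Hausdorff cone $F(S)$, in which $\lambda_n\to\lambda$ if and only if
$\limsup\lambda_n(x')\le\lambda(x)\le\liminf\lambda_n(x)$ whenever $x'\ll x$. We
need three facts from \cite{Ro13}; axiom O6 enters only through the second.
\begin{itemize}
\item[(C1)] Evaluation identifies $S$ with a set $L(F(S))$ of functions on
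$F(S)$ which depends only on the topological cone $F(S)$. The order, the
algebraic operations and the suprema of increasing sequences are pointwise
\cite[Proposition~2.2.6 and Theorem~3.2.1]{Ro13}.
\item[(C2)] If $x_k'\ll x_k$ for $1\le k\le n$ and $\sum_kx_k\le y_0+y_1$, then
there are $z_k^0,z_k^1$ such that $x_k'\ll z_k^0+z_k^1\le x_k$ and
$\sum_kz_k^i\le y_i$ \cite[\S4]{Ro13}.
\item[(C3)] If $A$ is separable and nuclear, then $\Cu(A\otimes\Ww)$ is a
Cu-cone, and $\tau\mapsto d_{\tau\otimes\mathrm{tr}}$ is an isomorphism of
$T(A)$ onto its cone of functionals \cite[\S5.1]{Ro13}, \cite[Theorem~4.4]{ERS}.
\end{itemize}
Here $\mathrm{tr}$ is the unique tracial state of $\Ww$. The algebra $\Ww$ is
simple and nuclear, has no nonzero projections, has strict comparison, and
absorbs the universal UHF algebra $\Qq$ \cite{J}.

The ideal lattice of a separable algebra $A$, with $tI:=I$ for $t>0$, is also a
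Cu-cone, because it is $\Cu(A\otimes\Oo_2)$. Its functionals are the maps
$\lambda_I$ which are $0$ on the ideals contained in $I$ and $\infty$ on the
others.

From now on we regard elements of $S$ as functions on $F(S)$. For $u\le y$ we
write $y-u$ for the function which is the difference where $y$ is finite, and is
$\infty$ elsewhere. Part (2) of the next lemma is a variant of
\cite[Lemma~3.3.2]{Ro13}.

\begin{lemma}\label{lem:subtract}
Let $S$ be a Cu-cone.
\begin{itemize}
\item[(1)] Let $\phi:F(S)\to[0,\infty]$. If for every $\varepsilon>0$ there is
$x\in S$ with $\phi\le x\le(1+\varepsilon)\phi$, then $\phi\in S$.
\item[(2)] Suppose that $u\le ty$ for some $t<1$, and that for every
$\varepsilon>0$ there is $u'\ll u$ with $u\le u'+\varepsilon y$. Then
$y-u\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $x_n$ for $\varepsilon=2^{-n}$, and let
$t_n:=\prod_{k\ge n}(1+2^{-k})^{-1}$. Then
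$t_nx_n\le t_{n+1}\phi\le t_{n+1}x_{n+1}$, so $\phi=\sup_nt_nx_n$.

(2) Given $\varepsilon$ and $u'$, take $z$ as in \eqref{eq:O5}. Where $y$ is
finite we have $y-u\le z\le y-u+\varepsilon y$ and $(1-t)y\le y-u$. So everywhere
\[
y-u\le z+\varepsilon y\le\big(1+2\varepsilon(1-t)^{-1}\big)(y-u),
\]
and (1) applies.
\end{proof}

\subsection{The classification theorems}
We use the following two results.

\begin{theorem}[\cite{Ki,G}]\label{thm:K}
If $A$ and $B$ are unital separable nuclear $C^*$-algebras with isomorphic
ideal lattices, then $A\otimes\Oo_2\cong B\otimes\Oo_2$.
\end{theorem}

\begin{theorem}[\cite{OAI}]\label{thm:W}
If $A$ and $B$ are separable nuclear $C^*$-algebras and $T(A)\cong T(B)$ as
topological cones, then $A\otimes\Ww\otimes\Kk\cong B\otimes\Ww\otimes\Kk$.
\end{theorem}

\section{The groupoids of a weighted graph}\label{graphs}

\begin{definition}
A \emph{graph} $E$ on a space $Z$ is a countable indexed family of continuous
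maps $\theta_i:U_i\to Z$, defined on open subsets of $Z$, infinitely many of
which are equal to $\id_Z$. We call the $\theta_i$ \emph{edges} and the copies
of $\id_Z$ \emph{loops}. An open set $O\subset Z$ is \emph{hereditary} if
$\theta_i^{-1}(O)\subset O$ for all $i$.
\end{definition}

These are topological graphs in the sense of Katsura \cite{Ka}, and we use
Yeend's path space \cite{Y}. A \emph{path} is a finite or infinite sequence
$\xi=(z_0,i_1,z_1,i_2,z_2,\dots)$ such that $z_k\in U_{i_k}$ and
$\theta_{i_k}(z_k)=z_{k-1}$; we call the $z_k$ its vertices and put
$r(\xi):=z_0$. A path of length $k$ is determined by its indices and by $z_k$,
so the set $E^k$ of such paths is a disjoint union of open subsets of $Z$, and
$E^0=Z$. Recording the initial segments of a path, and recording $\infty$ when
there is no segment of the given length, identifies the set $\Omega$ of all
paths with a closed subset of
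\[
Z\times\prod_{k\ge1}(E^k\cup\{\infty\}),
\]
where $E^k\cup\{\infty\}$ is the one-point compactification. Thus $\Omega$ is
locally compact and $r:\Omega\to Z$ is proper.

The map $p_i:\xi\mapsto(\theta_i(r(\xi)),i,\xi)$ is a homeomorphism of
$r^{-1}(U_i)$ onto the open set of paths with first index $i$. The inverses
combine to give a local homeomorphism $\sigma:\Omega\setminus E^0\to\Omega$, and
the groupoid
\[
\Gg:=\{(\xi,k-l,\eta):\sigma^k(\xi)=\sigma^l(\eta)\}
\]
is amenable \cite{Re00}. To remove its isotropy we twist by a free action, as in
\cite{BCSS}. Let $(\xi,n,\eta)$ act on $\Omega\times\TT$ by
$(\eta,\zeta)\mapsto(\xi,e^{in}\zeta)$, and let the group $R$ of roots of unity
act on $\TT$ by multiplication. We write $H_E$ for the transformation groupoid
of the resulting action of $\Gg\times R$ on $\Omega\times\TT$.

The loops ensure that there are no invariant sets except the obvious ones. This
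is the mechanism behind the uniqueness theorem of Fowler and Raeburn for
Toeplitz algebras of infinite direct sums \cite[Theorem~3.1]{FR}.

\begin{prop}\label{prop:ideals}
The groupoid $H_E$ is amenable and principal. For hereditary $O$, let $\Omega_O$
be the set of paths which have a vertex in $O$. Then
$O\mapsto\Omega_O\times\TT$ is an isomorphism of the lattice of hereditary open
sets onto the lattice of open $H_E$-invariant sets.
\end{prop}

\begin{proof}
Transformation groupoids of amenable groupoids are amenable \cite{ADR}. If
$((\xi,n,\xi),q)$ fixes a point, then $qe^{in}=1$, which forces $n=0$ and $q=1$.
So $H_E$ is principal. Since $R$ is dense in $\TT$, the open invariant sets have
the form $P\times\TT$ with $P$ open and $\Gg$-invariant.

If $O$ is hereditary and one vertex of a path lies in $O$, then so do all later
ones. Hence the open set $\Omega_O$ is invariant, and $\Omega_O\cap E^0=O$.

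Conversely, let $P$ be open and invariant, and let $O:=P\cap E^0$, which is open
in $Z$. Suppose that $r(\xi)\in O$. If $i_1,i_2,\dots$ index distinct loops, then
$p_{i_n}(\xi)$ converges to the path $r(\xi)$ of length $0$. So some
$p_{i_n}(\xi)$ lies in $P$, and hence $\xi\in P$. Applying this to
$\xi=(\theta_i(z),i,z)$ shows that $O$ is hereditary, and invariance then gives
$\Omega_O\subset P$. Finally, every path is the limit of its finite initial
segments. So each $\xi\in P$ has a finite initial segment in $P$, and the last
vertex of that segment is in $O$. Thus $P=\Omega_O$.
\end{proof}

\begin{definition}
A graph is \emph{weighted} if we are given continuous functions
$\omega_i:U_i\to(0,\infty)$ such that, for each $\varphi\in C_c(Z)$, the function
$k_i\varphi:=\omega_i\cdot(\varphi\circ\theta_i)$ belongs to $C_c(Z)$ when it is
extended by zero. We call $\mu\in M(Z)$ \emph{superharmonic} if
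\[
\sum_i\mu(k_i\varphi)\le\mu(\varphi)\quad\text{for all $\varphi\in C_c^+(Z)$.}
\]
\end{definition}

We build the weights into the groupoid by a version of the Maharam extension.
Let $w:\Gg\to(0,\infty)$ be the continuous homomorphism such that
$w(p_i(\xi),1,\xi)=\omega_i(r(\xi))$, and let $Y:=\RR\times(0,\infty)$. We let
$H_E$ act on $\Omega\times\TT\times Y$, an element lying over $\gamma\in\Gg$
acting on $Y$ by $(u,t)\mapsto(u,t/w(\gamma))$. This commutes with the free
action on $Y$ of the solvable group $\Gamma$ of maps
\[
(u,t)\mapsto(au+b,t/a),\qquad a,b\in\QQ,\ a>0.
\]
The transformation groupoid $G_E$ of $H_E\times\Gamma$ is amenable and
principal.

The group $R\times\Gamma$ is dense in a Lie group which acts simply transitively
on $\TT\times Y$. So it acts minimally, and its only invariant Radon measures are
the multiples of $\ell:=d\zeta\,du\,dt$, where $d\zeta$ has total mass $1$.

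\begin{prop}\label{prop:traces}
Let $E$ be a weighted graph on $Z$. There is an isomorphism $\tau\mapsto\mu_\tau$
of the topological cone $T(C^*(G_E))$ onto the cone of superharmonic elements of
$M(Z)$ such that
\begin{equation}\label{eq:mu tau}
\tau((f\circ r)\otimes\chi)=\mu_\tau(f)\int\chi\,d\ell
\quad\text{for $f\in C_c^+(Z)$ and $0\ne\chi\in C_c^+(\TT\times Y)$.}
\end{equation}
For every sequence $(f_n)$ in $C_c^+(Z)$ there is a positive
$b\in C_0(G_E^{(0)})$ such that $d_\tau(b)=\sum_n\mu_\tau(f_n)$ for all $\tau$.
\end{prop}

\begin{proof}
The open invariant sets for $G_E$ are the $\Omega_O\times\TT\times Y$ with $O$
hereditary. The open subset $r^{-1}(O)\times\TT\times Y$ meets every orbit in
this set, so the two sets have the same invariant Radon measures. A Radon measure
on $r^{-1}(O)\times\TT\times Y$ is invariant under $R\times\Gamma$ if and only
if it has the form $\nu\times\ell$, and it is then invariant under $G_E$ if and
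only if
\begin{equation}\label{eq:conformal}
\nu(p_i(B))=\int_B\omega_i\circ r\,d\nu
\quad\text{for all $i$ and all Borel $B\subset r^{-1}(\theta_i^{-1}(O))$.}
\end{equation}
So by Lemma~\ref{lem:groupoid traces} the traces correspond to the pairs
$(O,\nu)$ in which $O$ is hereditary and $\nu$ is a Radon measure on $r^{-1}(O)$
satisfying \eqref{eq:conformal}. On the other hand, a pair $(O,\mu)$ defines a
superharmonic element of $M(Z)$ if and only if $O$ is hereditary and
\begin{equation}\label{eq:super}
\sum_i\int_{\theta_i^{-1}(B)}\omega_i\,d\mu\le\mu(B)
\quad\text{for all Borel $B\subset O$.}
\end{equation}

We claim that $\nu\mapsto\mu:=r_*\nu$ is a bijection between the solutions of
\eqref{eq:conformal} and those of \eqref{eq:super}. The measure $r_*\nu$ is Radon
because $r$ is proper, and satisfies \eqref{eq:super} because the $p_i$ have
disjoint ranges. By \eqref{eq:conformal}, $\mu$ determines the measure of the set
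of paths whose initial segment lies in a given Borel subset of $E^k$, and hence
determines $\nu$.

Now suppose that $\mu$ satisfies \eqref{eq:super}. Let $\mu_1$ be the measure on
$E^1\cap r^{-1}(O)=\bigsqcup_i\theta_i^{-1}(O)$ which is $\omega_i\,d\mu$ on the
$i$th piece. Then $r_*\mu_1\le\mu$, so $\mu_1=\int\pi_z\,d\mu(z)$ for measures
$\pi_z$ of mass at most $1$ on $E^1\cap r^{-1}(z)$. Let $\nu_z$ be the law of
the random path which starts at $z$ and which, at each vertex $z'$, continues
according to $\pi_{z'}$ or stops with the remaining probability. Then
$\nu:=\int\nu_z\,d\mu(z)$ satisfies $r_*\nu=\mu$, and for $B$ as in
\eqref{eq:conformal} we have
\[
\nu(p_i(B))=\int_{\theta_i^{-1}(O)}\omega_i(z)\nu_z(B)\,d\mu(z)
=\int_B\omega_i\circ r\,d\nu.
\]
This proves the claim, and gives a bijection $\tau\mapsto\mu_\tau$.

Equation~\eqref{eq:mu tau} holds by construction if $f$ vanishes off $O$, and
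otherwise both sides are infinite. It shows that the bijection is linear.
Suppose that $\tau_n\to\tau$. Then $\mu_\tau(f)\le\liminf\mu_{\tau_n}(f)$. If
$f'\prec f$ and $\chi'\prec\chi$, then
$(f'\circ r)\otimes\chi'\prec(f\circ r)\otimes\chi$, and letting $\chi'$ increase
to $\chi$ gives $\limsup\mu_{\tau_n}(f')\le\mu_\tau(f)$. So the bijection is
continuous, and it is a homeomorphism by compactness.

For the last assertion, let $g:=\sum_nf_n$. Since $g$ is lower semicontinuous,
\[
P:=\{(\xi,\zeta,u,t):0<u<g(r(\xi)),\ 0<t<1\}
\]
is open. Take $b$ strictly positive in $C_0(P)$, and let $\tau$ correspond to
$(O,\nu)$. If $g$ vanishes off $O$, then
$d_\tau(b)=(\nu\times\ell)(P)=\sum_n\mu_\tau(f_n)$. Otherwise $d_\tau(b)$ and
the sum are both infinite.
\end{proof}

\section{A commutative model for a Cu-cone}\label{model}

In this section and the next, $S$ is a nonzero Cu-cone. An \emph{$S$-valued
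measure} on a space $Z$ is an additive, positively homogeneous map
$\alpha:C_c^+(Z)\to S$ such that $\alpha(0)=0$ and
$\alpha(f)=\sup_\delta\alpha((f-\delta)_+)$. Such a map preserves order and
increasing uniform limits, and $\lambda\circ\alpha\in M(Z)$ for every
$\lambda\in F(S)$.

\begin{theorem}\label{thm:model}
There are a space $Z$ and an $S$-valued measure $\alpha$ on $Z$ such that
\begin{itemize}
\item[(1)] $\alpha(f)=0$ only if $f=0$;
\item[(2)] $f\prec g$ implies $\alpha(f)\ll\alpha(g)$;
\item[(3)] if $x\ll y$, then $x\le\alpha(f)\le y$ for some $f$; and
\item[(4)] if $f\prec g$ and $\alpha(g)\le x_1+\dots+x_n$, then there is a
partition of $Z$ into clopen sets $D_1,\dots,D_n$, possibly empty, such that
$\alpha(f1_{D_j})\le x_j$ for all $j$.
\end{itemize}
\end{theorem}

Property (4) is an approximate form of the condition defining Dobbertin's
V-measures on Boolean algebras \cite{D}, and on its own could be achieved by
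repeated halving on a Cantor set. But (2) then fails, because it forces
$\frac12\alpha(1_D)\ll\alpha(1_D)$ for every compact open $D$. We repair this by
adding small corrections at each stage and spreading them along a line. The
corrections come from the following lemma, whose proof uses the averaging device
of \cite[Proposition~3.1.6]{Ro13}.

\begin{lemma}\label{lem:node}
Let $c\ll s$ in $S$ and let $\varepsilon>0$. There are $c_j\ll s_j$ for $j\ge0$
such that $c\le c_0$, $\sum_js_j\le s$ and $s_j\le c_j+\varepsilon c_{j+1}$.
\end{lemma}

\begin{proof}
Choose $t\in(0,1)$ with $c\ll ts$, and then elements
$t^{-1}c\le a_1\ll a_2\ll\cdots$ below $s$. Let $\eta_0:=t$ and
$\eta_j:=(1-t)2^{-j}$ for $j\ge1$, so that $\sum_j\eta_j=1$. Choose integers
$N_j\ge\eta_j/(\varepsilon\eta_{j+1})$, let $m_0:=0$ and $m_{j+1}:=m_j+N_j$, and
put
\[
c_j:=\frac{\eta_j}{N_j}\sum_{k=m_j+1}^{m_{j+1}}a_k,\qquad
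s_j:=\frac{\eta_j}{N_j}\sum_{k=m_j+1}^{m_{j+1}}a_{k+1}.
\]
Then $c_j\ll s_j\le\eta_js$, and $c\le ta_1\le c_0$. Since
$\eta_{j+1}a_{m_{j+1}+1}\le c_{j+1}$, we also have
$s_j\le c_j+(\eta_j/N_j)a_{m_{j+1}+1}\le c_j+\varepsilon c_{j+1}$.
\end{proof}

Let $\Sigma:=\NN\times\prod_{k\ge1}\{0,1\}$. A \emph{node of level $n$} is a
sequence $v=(m,i_1,j_1,\dots,i_n,j_n)$ with $m\in\NN$, $i_k\in\{0,1\}$ and
integers $j_k\ge0$. Its \emph{cylinder} and its \emph{height} are
\[
[v]:=\{(m,b_1,b_2,\dots)\in\Sigma:b_k=i_k\text{ for }k\le n\},\qquad
\rho(v):=\sum_{k=1}^nj_k2^{-k}.
\]
We shall attach elements $c_v\ll s_v$ of $S$ to each node. For
$f\in C_c^+(\Sigma\times\RR)$ let $f^\sharp(b,t):=\int_t^\infty f(b,t')\,dt'$,
which is continuous and decreasing in $t$. Once level $n$ has been labelled, we
define
\begin{align*}
\alpha_n^+(f)&:=\sum_{v}\Big(\max_{b\in[v]}f^\sharp(b,\rho(v))\Big)s_v,\\
\alpha_n^-(f)&:=\sum_{v}\Big(\min_{b\in[v]}f^\sharp(b,\rho(v))\Big)c_v,
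\end{align*}
where the sums are over the nodes of level $n$. Only finitely many coefficients
are nonzero, so $\alpha_n^-(f)\ll\alpha_n^+(f)$.

At level $0$, let $(c_m,s_m)$ run through all pairs $c\ll s$ in $S_0$. Fix a
sequence in which each triple
$(f,x_0,x_1)\in\Ff(\Sigma\times\RR)\times S_0\times S_0$ occurs infinitely often.
Suppose that level $n$ has been labelled, let $(f,x_0,x_1)$ be the $n$th triple,
and write $\alpha_n^+(f)=\sum_va_vs_v$. For each $v$ of level $n$ we choose
$c_v^i\ll s_v^i$ for $i=0,1$ such that
\[
c_v\le c_v^0+c_v^1\quad\text{and}\quad s_v^0+s_v^1\le s_v.
\]
If $\alpha_n^+(f)\le x_0+x_1$, then applying (C2) to the elements
$a_vc_v\ll a_vs_v$ shows that we can do this for the nodes with $a_v>0$ in such a
way that
\begin{equation}\label{eq:split}
\sum_va_vs_v^i\le x_i\quad\text{for $i=0,1$.}
\end{equation}
In all other cases we take $(c_v^0,s_v^0)=(c_v,s_v)$ and $c_v^1=s_v^1=0$. We
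then apply Lemma~\ref{lem:node} to $c_v^i\ll s_v^i$ with $\varepsilon=2^{-n-1}$,
and attach the resulting pair $c_j\ll s_j$ to the node $(v,i,j)$.

The nodes $(v,i,j)$ have smaller cylinders than $v$, have height at least
$\rho(v)$, and satisfy $\sum_{i,j}s_{(v,i,j)}\le s_v$. Hence $\alpha_n^+(f)$
decreases with $n$. The two nodes $(v,i,0)$ have height $\rho(v)$ and satisfy
$c_v\le c_{(v,0,0)}+c_{(v,1,0)}$. Hence $\alpha_n^-(f)$ increases with $n$. We
put
\[
\alpha(f):=\sup_n\alpha_n^-(f),\quad\text{so that}\quad
\alpha_n^-(f)\le\alpha(f)\le\alpha_n^+(f)\text{ for all $n$.}
\]

\begin{lemma}\label{lem:tight}
If $f\prec g$, then $\alpha_n^+(f)\le\alpha_n^-(g)$ for all large $n$.
\end{lemma}

\begin{proof}
Choose $\kappa<1$ with $f\prec\kappa g$. By uniform continuity of $g$, for large
$n$ we have $f(b,t)\le\kappa g(b',t')$ whenever $b$ and $b'$ lie in the same
cylinder of level $n$ and $|t-t'|\le2^{-n}$. Integrating gives the same
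inequality for $f^\sharp$ and $g^\sharp$.

Write $\alpha_n^+(f)=\sum_va_vs_v$ and $\alpha_n^-(g)=\sum_va'_vc_v$. For $v$ of
level $n\ge1$, let $v^+$ be the node obtained by adding $1$ to $j_n$. Then
$[v^+]=[v]$ and $\rho(v^+)=\rho(v)+2^{-n}$, so
$a_v\le\kappa\min\{a'_v,a'_{v^+}\}$. Since $s_v\le c_v+2^{-n}c_{v^+}$ and
$v\mapsto v^+$ is injective,
\[
\alpha_n^+(f)\le\kappa\sum_v\big(a'_vc_v+2^{-n}a'_{v^+}c_{v^+}\big)
\le\kappa(1+2^{-n})\alpha_n^-(g),
\]
and $\kappa(1+2^{-n})\le1$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We first work on $\Sigma\times\RR$. Each $\alpha_n^-$ is homogeneous, order
preserving and superadditive, and satisfies
$\alpha_n^-(f)=\sup_\delta\alpha_n^-((f-\delta)_+)$. So $\alpha$ has these
properties. Each $\alpha_n^+$ is subadditive, so for $f'\prec f$ and $g'\prec g$
Lemma~\ref{lem:tight} gives
\[
\alpha(f'+g')\le\alpha_n^+(f')+\alpha_n^+(g')\le\alpha(f)+\alpha(g)
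\quad\text{for large $n$.}
\]
Since $(f+g-2\delta)_+\le(f-\delta)_++(g-\delta)_+$, it follows that $\alpha$ is
additive. Thus $\alpha$ is an $S$-valued measure.

For (2), choose $f\prec f'\prec g$. For large $n$ we have
\[
\alpha(f)\le\alpha_n^+(f)\le\alpha_n^-(f')\ll\alpha_n^+(f')\le\alpha(g).
\]
For (3), choose $m$ with $x\le c_m$ and $s_m\le y$, and take
$f=1_{[m]}\otimes\chi$, where $\chi\in C_c^+((0,1))$ has integral $1$. Then
$\alpha_0^-(f)=c_m$ and $\alpha_0^+(f)=s_m$.

For (4), suppose first that $\alpha(g)\le y_0+y_1$. Choose
$f\prec f'\prec g'\prec g$ with $f'\in\Ff(\Sigma\times\RR)$. By (2) there are
$x_i\in S_0$ with $x_i\le y_i$ and $\alpha(g')\le x_0+x_1$. By
Lemma~\ref{lem:tight} there exists $n$ such that the $n$th triple is
$(f',x_0,x_1)$ and $\alpha_n^+(f')\le x_0+x_1$. Let $D_i$ be the clopen set on
which $b_{n+1}=i$. Then \eqref{eq:split} gives
\[
\alpha(f1_{D_i})\le\alpha_{n+1}^+(f'1_{D_i})\le\sum_va_vs_v^i\le y_i.
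\]
For more summands we use induction. Choose $f\prec f'\prec g$, split $f'$
according to $x_1+(x_2+\dots+x_n)$ to get $D_1$, and continue with
$f(1-1_{D_1})\prec f'(1-1_{D_1})$.

To get (1), let $N$ be the union of the sets $\{f>0\}$ for which $\alpha(f)=0$,
and let $Z$ be its complement. By compactness $\alpha$ vanishes on $C_c^+(N)$,
and hence on every function which is zero on $Z$. Since $f\le f'+(f-f')_+$, the
value $\alpha(f)$ depends only on $f|_Z$. So $\alpha$ induces an $S$-valued
measure on $Z$, which satisfies (1). Every pair $f\prec g$ in $C_c^+(Z)$ extends
to such a pair on $\Sigma\times\RR$, so (2)--(4) still hold.
\end{proof}

We now fix $Z$ and $\alpha$ as in Theorem~\ref{thm:model}.

\begin{cor}\label{cor:subtract}
\begin{itemize}
\item[(1)] Suppose that $f\prec g$, that $\alpha(f)\le ty$ for some $t<1$, and
that $\alpha(g)\le Cy$ for some $C<\infty$. Then $y-\alpha(f)\in S$.
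\item[(2)] Every $x\in S$ has the form $\sum_n\alpha(f_n)$.
\end{itemize}
\end{cor}

\begin{proof}
(1) There is a constant $C'$ such that $C'g\ge1$ on $\supp f$. Then
$\alpha(f)\le\alpha((f-\delta)_+)+\delta C'Cy$ and
$\alpha((f-\delta)_+)\ll\alpha(f)$, so Lemma~\ref{lem:subtract}(2) applies.

(2) Let $x_n\ll x$ increase to $x$. Suppose that
$x=\sum_{j<n}\alpha(f_j)+y$ with $y\in S$. Choose $y'\ll y$ such that
$x_n\le\sum_{j<n}\alpha(f_j)+y'$. By Theorem~\ref{thm:model}(3) there are $t<1$
and $g$ with $y'\ll\alpha(g)\le ty$, and then there is $f_n\prec g$ with
$y'\le\alpha(f_n)$. By (1) we can continue with $y-\alpha(f_n)$ in place of $y$.
We obtain $x_n\le\sum_{j\le n}\alpha(f_j)\le x$ for all $n$.
\end{proof}

\section{Graphs with prescribed superharmonic measures}\label{edges}

\begin{theorem}\label{thm:edges}
There is a weighted graph on $Z$ for which the superharmonic elements of $M(Z)$
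are exactly the $\lambda\circ\alpha$ with $\lambda\in F(S)$.
\end{theorem}

We add the edges one at a time, and this requires two lemmas. The first produces
an edge which fits under a given $S$-valued measure $\beta$; its proof resembles
the matching of clopen sets in \cite{GW}. The second shows that the room left by
the earlier edges is such a measure.

\begin{lemma}\label{lem:transport}
Let $\beta$ be an $S$-valued measure on $Z$. Suppose that $0\ne f\prec g$, that
$h\in C_c^+(Z)$, and that $\alpha(g)\ll\beta(h)$. Then there are a continuous
map $\theta:Z\to\supp h$ and functions $\omega\prec\omega^+$ in $C_c^+(Z)$ such
that $\omega\cdot(h\circ\theta)\ge f$ and
\begin{equation}\label{eq:transport}
\alpha\big(\omega^+\cdot(\varphi\circ\theta)\big)\le\beta(\varphi)
\quad\text{for all $\varphi\in C_c^+(Z)$.}
\end{equation}
\end{lemma}

\begin{proof}
Using functions of the form $(g-\delta)_+$, choose $f^+\succ f$ and
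$g\succ g_1\succ g_2\succ\cdots$ with $g_n\ge f^+$ for all $n$. Choose $\delta>0$
such that $\alpha(g)\le\beta((h-\delta)_+)$; then $(h-\delta)_+\ne0$ by
Theorem~\ref{thm:model}(1). Take finitely many nonzero $h_j\in C_c^+(Z)$ such
that $\sum_jh_j\le1$, with equality on $\supp(h-\delta)_+$, and such that on
each $\supp h_j$ the function $h$ is positive and varies by less than $\delta$.
Let $t_j>0$ be the minimum of $h$ on $\supp h_j$. Then
$(h-\delta)_+\le\sum_jt_jh_j$, so $\alpha(g)\le\sum_jt_j\beta(h_j)$.

For each $n\ge1$ we construct a finite family of \emph{cells} $(D,\eta,t)$, in
which the sets $D$ form a clopen partition of $Z$, the functions
$\eta\in C_c^+(Z)$ are nonzero and have sum at most $1$, and
\begin{equation}\label{eq:cells}
\alpha(g_n1_D)\le t\beta(\eta).
\end{equation}
For $n=1$, Theorem~\ref{thm:model}(4) gives cells $(D_j,h_j,t_j)$. Fix a metric
on $Z$. Given a cell $(D,\eta,t)$ at stage $n$, write $\eta$ as a finite sum of
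nonzero $\eta'\in C_c^+(Z)$ whose supports have diameter less than $2^{-n}$.
Applying Theorem~\ref{thm:model}(4) to $g_{n+1}1_D\prec g_n1_D$ gives a clopen
partition of $D$ into sets $D'$ such that the $(D',\eta',t)$ are cells for stage
$n+1$.

Each $z\in Z$ lies in one cell at each stage, and the supports of the
corresponding functions $\eta$ decrease to a single point $\theta(z)$. We have
$\theta(D)\subset\supp\eta$ for every cell, so $\theta$ is continuous. Define
$\omega:=f/t_j$ and $\omega^+:=f^+/t_j$ on $D_j$. Then $\omega\prec\omega^+$,
and $\omega\cdot(h\circ\theta)\ge f$ because $h\circ\theta\ge t_j$ on $D_j$.

Let $\varphi\in C_c^+(Z)$ and $\varepsilon>0$. Choose $n$ so that $\varphi$
varies by less than $\varepsilon$ on the support of each $\eta$ at stage $n$,
and let $m_\eta$ be the minimum of $\varphi$ there. Then
$(\varphi-\varepsilon)_+\circ\theta\le m_\eta$ on $D$. Summing over the cells at
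stage $n$ and using \eqref{eq:cells}, we get
\[
\alpha\big(\omega^+\cdot((\varphi-\varepsilon)_+\circ\theta)\big)
\le\sum m_\eta t^{-1}\alpha(g_n1_D)
\le\beta\Big(\sum m_\eta\eta\Big)\le\beta(\varphi).
\]
Letting $\varepsilon\to0$ gives \eqref{eq:transport}.
\end{proof}

\begin{definition}\label{def:admissible}
A positive linear operator $K$ on $C_c(Z)$ is \emph{admissible} if
\begin{itemize}
\item[(1)] there exists $\varepsilon\in(0,1)$ such that
$\alpha(K\varphi)\le(1-\varepsilon)\alpha(\varphi)$ for all
$\varphi\in C_c^+(Z)$, and
\item[(2)] whenever $\varphi'\prec\varphi$, there are $\psi\succ K\varphi'$ and
$C<\infty$ with $\alpha(\psi)\le C\alpha(\varphi)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:defect}
Let $K$ be admissible. Then $\beta(\varphi):=\alpha(\varphi)-\alpha(K\varphi)$
defines an $S$-valued measure such that $\varepsilon\alpha\le\beta\le\alpha$ and
\begin{equation}\label{eq:potential}
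\alpha(\varphi)=\sum_{j=0}^\infty\beta(K^j\varphi)
\quad\text{for all $\varphi\in C_c^+(Z)$.}
\end{equation}
\end{lemma}

\begin{proof}
As a map into the functions on $F(S)$, $\beta$ is additive and homogeneous, and
$\varepsilon\alpha\le\beta\le\alpha$. Let $\varphi_m:=(\varphi-1/m)_+$. Where
$\alpha(\varphi)$ is finite,
$\beta(\varphi)-\beta(\varphi_m)\le\alpha(\varphi)-\alpha(\varphi_m)\to0$.
Elsewhere $\beta(\varphi_m)\ge\varepsilon\alpha(\varphi_m)\to\infty$. So
$\beta(\varphi)=\sup_m\beta(\varphi_m)$.

To see that $\beta(\varphi)\in S$, fix $\delta>0$ and let
$y:=\alpha(\varphi_m)+\delta\alpha(\varphi)$. Admissibility says that
Corollary~\ref{cor:subtract}(1) applies to $f=K\varphi_m$, so
\[
\beta(\varphi_m)+\delta\alpha(\varphi)=y-\alpha(K\varphi_m)\in S.
\]
Taking the supremum over $m$ gives $\beta(\varphi)+\delta\alpha(\varphi)\in S$.
This element lies between $\beta(\varphi)$ and
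$(1+\delta/\varepsilon)\beta(\varphi)$, so $\beta(\varphi)\in S$ by
Lemma~\ref{lem:subtract}(1).

Where $\alpha(\varphi)$ is finite, the sum in \eqref{eq:potential} telescopes and
$\alpha(K^j\varphi)\le(1-\varepsilon)^j\alpha(\varphi)\to0$. Elsewhere its first
term is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
We start with loops of constant weights $\frac14,\frac18,\dots$. The sum of their
operators is $K_0:=\frac12\id$, which is admissible. List the pairs
$(f,g)\in\Ff(Z)\times\Ff(Z)$ such that $f\ne0$ and $\alpha(f')\ll\alpha(g)$ for
some $f'\succ f$. We add one edge for each pair.

Suppose that the operators of the edges chosen so far have an admissible sum
$K=K_{n-1}$. Let $\varepsilon$ and $\beta$ be as in Lemma~\ref{lem:defect}, and
let $(f,g)$ be the $n$th pair. By \eqref{eq:potential} there are $t\in(0,1)$ and
$N$ such that
\[
\alpha(f')\ll t\beta(h),\quad\text{where }h:=\sum_{j=0}^NK^jg.
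\]
Apply Lemma~\ref{lem:transport} to $t\beta$, $f\prec f'$ and $h$. We add the edge
$\theta|_{\{\omega>0\}}$ with weight $\omega$, write
$k\varphi:=\omega\cdot(\varphi\circ\theta)$, and put $K_n:=K+k$. Then
\[
\alpha(K_n\varphi)\le\alpha(K\varphi)+t\beta(\varphi)
\le\big(1-(1-t)\varepsilon\big)\alpha(\varphi).
\]
If $\varphi'\prec\varphi$, then
$k\varphi'\prec\omega^+\cdot(\varphi\circ\theta)$, and
$\alpha(\omega^+\cdot(\varphi\circ\theta))\le\alpha(\varphi)$. So $K_n$ is
admissible, and the construction continues.

Since $\alpha(K_n\varphi)\le\alpha(\varphi)$ for all $n$, every
$\lambda\circ\alpha$ is superharmonic for the resulting graph. Conversely, let
$\mu$ be superharmonic. With the notation of the $n$th step we have
$\mu(k\varphi)+\mu(K\varphi)\le\mu(\varphi)$ for all $\varphi$. Applying this in
turn to $g,Kg,\dots,K^Ng$ gives
\[
\mu(g)\ge\sum_{j=0}^N\mu(kK^jg)=\mu(kh)\ge\mu(f).
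\]
We deduce that
\begin{equation}\label{eq:monotone}
\alpha(\varphi)\le\alpha(\psi)\quad\text{implies}\quad\mu(\varphi)\le\mu(\psi).
\end{equation}
Indeed, if $(\varphi-\delta)_+\ne0$, choose
$(\varphi-\delta)_+\prec f\prec f'\prec\varphi$ with $f\in\Ff(Z)$. Then
$\alpha(f')\ll\alpha(\psi)$, so $\alpha(f')\ll\alpha(g)$ for some $g\in\Ff(Z)$
with $g\le\psi$. The pair $(f,g)$ is on our list, and hence
$\mu((\varphi-\delta)_+)\le\mu(\psi)$.

Now define $\lambda(x):=\sup\{\mu(\varphi):\alpha(\varphi)\le x\}$. This map
preserves $0$ and order and is superadditive, and $\lambda\circ\alpha=\mu$ by
\eqref{eq:monotone}. Applying Theorem~\ref{thm:model}(2) and (4) to
$(\varphi-\delta)_+\prec\varphi$ shows that $\lambda$ preserves suprema and is
subadditive. Thus $\lambda\in F(S)$.
\end{proof}

\begin{cor}\label{cor:groupoid}
There are an amenable principal groupoid $G$ and an isomorphism of topological
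cones $\lambda\mapsto\tau_\lambda$ of $F(S)$ onto $T(C^*(G))$. For every
$x\in S$ there is a positive $b\in C_0(G^{(0)})$ such that
$d_{\tau_\lambda}(b)=\lambda(x)$ for all $\lambda$.
\end{cor}

\begin{proof}
The linear map $\lambda\mapsto\lambda\circ\alpha$ is continuous by
Theorem~\ref{thm:model}(2) and injective by Theorem~\ref{thm:model}(3). Since
$F(S)$ is compact, it is a homeomorphism onto its image in $M(Z)$. Take $G=G_E$
for the graph $E$ of Theorem~\ref{thm:edges}, and apply
Proposition~\ref{prop:traces} and Corollary~\ref{cor:subtract}(2).
\end{proof}

\section{Groupoids with compact unit space}\label{compact}

To apply Theorem~\ref{thm:K} we need a unital algebra, and the space $Z$ may have
no nonempty compact open subsets. We make one by taking an open set $V$ and
attaching its ends to a compact subset of $V$.

\begin{prop}\label{prop:unital}
For every nonzero unital separable $C^*$-algebra $A$, there is an amenable
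principal groupoid $G$ with compact unit space such that $C^*(G)$ and $A$ have
isomorphic ideal lattices.
\end{prop}

\begin{proof}
Let $S$ be the ideal lattice of $A$, and take $Z$, $\alpha$ and $E$ from
Theorems~\ref{thm:model} and~\ref{thm:edges}. An open set $O$ is hereditary if
and only if the element of $M(Z)$ given by the zero measure on $O$ is
superharmonic. So the hereditary open sets are exactly the sets $O_I$ determined
by
\[
\{\varphi>0\}\subset O_I\iff\alpha(\varphi)\subset I,
\]
and $I\mapsto O_I$ is a lattice isomorphism by Theorem~\ref{thm:model}(3).

Since $A$ is unital, $A\ll A$ in $S$, and there exists $h$ with $\alpha(h)=A$.
Let $J:=\supp h$, and choose $f\prec g$ such that $V:=\{f>0\}$ contains $J$. Then
$\alpha(g)\ll\alpha(h)$. Lemma~\ref{lem:transport} with $\beta=\alpha$ gives a
continuous map $\theta:Z\to J$ and a function $\omega^+$ which is positive on
$V$. By \eqref{eq:transport},
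\begin{equation}\label{eq:compatible}
V\cap\theta^{-1}(O)\subset O\quad\text{for every hereditary open set $O$.}
\end{equation}

Identify $V$ with the graph of $\theta|_V$ in $(V\cup\{\infty\})\times J$. Then
$\widehat V:=V\cup(\{\infty\}\times J)$ is compact. Let $Z'$ be the compact
metrisable space obtained from $\widehat V$ by identifying $(\infty,z)$ with
$z\in V$ for each $z\in J$. The natural map $\iota:V\to Z'$ is a continuous
bijection, and restricts to a homeomorphism of $V\setminus J$ onto an open set.
If $O$ is hereditary, then \eqref{eq:compatible} shows that the preimage of
$\iota(O\cap V)$ in $\widehat V$ is the union of $O\cap V$ and the set of points
whose second coordinate is in $O$. So $\iota(O\cap V)$ is open in $Z'$.

Choose an open set $V_1\supset J$ with compact closure in $V$, and let
$V_2:=V\setminus\overline{V_1}$. On the open set $\iota(V_1\cup V_2)$ define
\[
\kappa(\iota(z)):=\begin{cases}z&\text{if $z\in V_1$}\\
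\theta(z)&\text{if $z\in V_2$.}\end{cases}
\]
This is a continuous map into $Z$: its lift to $\widehat V$ is the identity on
$V_1$ and the second coordinate on $\widehat V\setminus\overline{V_1}$.

Let $E'$ be the graph on $Z\sqcup Z'$ consisting of the edges of $E$, infinitely
many loops, and the three edges
\[
\iota:V\to Z',\qquad\iota^{-1}:\iota(V\setminus J)\to Z,\qquad
\kappa:\iota(V_1\cup V_2)\to Z.
\]
If $O\sqcup O'$ is hereditary for $E'$, then $O$ is hereditary for $E$. The first
new edge gives $O'\subset\iota(O\cap V)$, and the other two give the reverse
inclusion. Conversely, if $O$ is hereditary for $E$, then the open set
$O\sqcup\iota(O\cap V)$ is hereditary for $E'$ by \eqref{eq:compatible}. So by
Proposition~\ref{prop:ideals} the lattice of open invariant sets for $H_{E'}$ is
isomorphic to $S$.

If a hereditary set $O_I\sqcup O'$ contains $Z'$, then $O_I\supset V$, so
$I\supset\alpha(h)=A$. Hence the compact open set $P:=r^{-1}(Z')\times\TT$ lies
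in no proper open invariant set, and therefore meets every orbit. So
$G:=H_{E'}|_P$ has the same lattice of open invariant sets as $H_{E'}$.
\end{proof}

\section{An existence theorem for diagonals}\label{main}

\begin{theorem}\label{thm:main}
Let $A$ be a separable nuclear $C^*$-algebra, and let $\Dd$ be $\Ww$ or $\Oo_2$.
There is an amenable principal \'etale groupoid $G$ such that
\[
A\otimes\Dd\cong C^*(G)\otimes\Dd.
\]
In particular, every separable nuclear $C^*$-algebra which absorbs $\Ww$ or
$\Oo_2$ has a $C^*$-diagonal.
\end{theorem}

For $\Dd=\Ww$, Theorem~\ref{thm:W} gives only a stable isomorphism, and we need
two lemmas to remove the stabilisation. We say that $B$ has \emph{approximate
polar decomposition} if $B$ is contained in the closure of the invertible
elements of its unitisation $\widetilde B$. We write $\her(a)$ for the hereditary
subalgebra generated by a positive element $a$, and we fix a strictly positive
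$h_0\in\Ww$. The first lemma adapts an argument of Robert \cite{Ro16}.

\begin{lemma}\label{lem:polar}
For every $C^*$-algebra $B$, the algebra $B\otimes\Ww$ has approximate polar
decomposition.
\end{lemma}

\begin{proof}
Nilpotent elements are limits of invertibles, so it suffices to approximate each
element of $B\otimes\Ww\cong B\otimes\Ww\otimes\Qq$ by a product of two
nilpotents. After approximating, and absorbing a matrix factor of $\Qq$ into $B$,
we may suppose that the element is $x\otimes1$ with $x\in B\otimes\her(c)$ and
$c=(h_0-2\varepsilon)_+$.

Since $\Ww$ has no nonzero projections, $0$ is not isolated in the spectrum of
$h_0$, and there is a nonzero positive $e\in\Ww$ orthogonal to
$(h_0-\varepsilon)_+$. Take a unital copy of $M_n$ in $\Qq$ with
$1/n<d_{\mathrm{tr}}(e)$. By strict comparison,
$(h_0-\varepsilon)_+\otimes e_{11}\precsim e\otimes1$. So there exists $v$ with
$v^*v=c\otimes e_{11}$ and $vv^*\in\her(e\otimes1)$. The $n+1$ elements
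$c\otimes e_{11},\dots,c\otimes e_{nn},vv^*$ are orthogonal and Murray-von
Neumann equivalent, so they generate a hereditary subalgebra isomorphic to
$M_{n+1}(\her(c\otimes e_{11}))$. After tensoring with $B$, our element becomes
$\operatorname{diag}(x_1,\dots,x_1,0)$ for some $x_1$. Factor $x_1=yz$. In terms
of matrix units $f_{ij}$ for $M_{n+1}$, we have
\[
x\otimes1=\Big(\sum_{i=1}^ny\otimes f_{i,i+1}\Big)
\Big(\sum_{i=1}^nz\otimes f_{i+1,i}\Big),
\]
and both factors are nilpotent.
\end{proof}

The next lemma is the intertwining argument of \cite{CEI} and \cite{Ro16}. We
give the proof because we impose a hypothesis on only two hereditary subalgebras,
and our ambient algebra may contain infinite projections.

\begin{lemma}\label{lem:intertwine}
Let $a_1$ and $a_2$ be Cuntz equivalent positive elements of a separable
$C^*$-algebra $C$. If both algebras $A_i:=\her(a_i)$ have approximate polar
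decomposition, then $A_1\cong A_2$.
\end{lemma}

\begin{proof}
Let $z\in A_i$ be a contraction, $t\in C$ and $\varepsilon>0$. Then there is a
unitary $u\in\widetilde A_i$ such that
\begin{equation}\label{eq:polar}
\|ut-zt\|\le\|t-z^*zt\|+\varepsilon.
\end{equation}
Indeed, we can take the unitary part of an invertible element close to $z$,
because $\|t-|z|t\|\le\|t-z^*zt\|$.

Choose an approximate identity $(e_n)$ for $A_1$, consisting of functions of
$a_1$ which vanish near $0$, such that $e_{n+1}e_n=e_n$. Since
$a_1\precsim a_2$, there are $x_n\in C$ with $x_n^*x_n=e_n^2$ and
$x_nx_n^*\in A_2$. The elements $z:=x_nx_{n+1}^*\in A_2$ and
$t:=x_{n+1}e_{n-1}$ satisfy $zt=x_ne_{n-1}$ and $z^*zt=t$. So by
\eqref{eq:polar} we can successively replace $x_{n+1}$ by $ux_{n+1}$ to arrange
that $\|(x_{n+1}-x_n)e_{n-1}\|<2^{-n}$. Then $t_k:=\lim_nx_ne_k$ exists for each
$k$, and $\phi(c):=\lim_nx_ncx_n^*$ defines a homomorphism $\phi:A_1\to A_2$.
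In the same way we get a homomorphism $\psi:A_2\to A_1$ with
$\psi(c)=\lim_my_mcy_m^*$, where $(y_m^*y_m)$ is an approximate identity for
$A_2$ and $y_my_m^*\in A_1$.

Fix $k$, and put $z_{m,n}:=y_mx_n\in A_1$. Since $t_kt_k^*\in A_2$, we have
$y_m^*y_mt_k\to t_k$. Hence for large $m$ and $n$ the element
$z_{m,n}^*z_{m,n}e_k$ is close to $x_n^*x_ne_k=e_k$. By \eqref{eq:polar},
$z_{m,n}e_k$ is then close to $ue_k$ for a unitary $u\in\widetilde A_1$. Since
$\psi\phi(c)=\lim_m\lim_nz_{m,n}cz_{m,n}^*$ and $\bigcup_ke_kA_1e_k$ is dense in
$A_1$, it follows that $\psi\phi$ is approximately unitarily equivalent to the
identity. By symmetry so is $\phi\psi$, and Elliott's intertwining theorem
\cite[Corollary~2.3.4]{Ror} gives $A_1\cong A_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may suppose that $A\ne0$. First let $\Dd=\Oo_2$. By
Proposition~\ref{prop:unital} and Theorem~\ref{thm:K}, there is an amenable
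principal groupoid $G_1$ with
$\widetilde A\otimes\Oo_2\cong C^*(G_1)\otimes\Oo_2$. Since $\Oo_2$ is simple
and nuclear, this isomorphism carries the ideal $A\otimes\Oo_2$ onto
$C^*(G_1|_P)\otimes\Oo_2$ for some open invariant set $P$. Take $G:=G_1|_P$.

Now let $\Dd=\Ww$, and let $S:=\Cu(A\otimes\Ww)$. By (C3) and
Corollary~\ref{cor:groupoid}, there is an amenable principal groupoid $G_1$ such
that $B:=C^*(G_1)$ satisfies $T(B)\cong F(S)\cong T(A)$. Theorem~\ref{thm:W}
gives $A\otimes\Ww\otimes\Kk\cong B\otimes\Ww\otimes\Kk$, so
$A\otimes\Ww\cong\her(a)$ for some positive $a\in B\otimes\Ww\otimes\Kk$.

By (C1) and (C3), the function
$\lambda\mapsto d_{\tau_\lambda\otimes\mathrm{tr}}(a)$ belongs to $L(F(S))=S$.
So Corollary~\ref{cor:groupoid} gives a positive $b\in C_0(G_1^{(0)})$ such that
\[
d_{\tau\otimes\mathrm{tr}}(a)=d_\tau(b)=d_{\tau\otimes\mathrm{tr}}(b\otimes h_0)
\quad\text{for all $\tau\in T(B)$.}
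\]
Applying (C1) to $\Cu(B\otimes\Ww)$ shows that $a$ is Cuntz equivalent to
$b':=b\otimes h_0\otimes e_{11}$. Let $G$ be the restriction of $G_1$ to
$\{b>0\}$. Then $\her(b')\cong C^*(G)\otimes\Ww$. By Lemma~\ref{lem:polar}, both
$\her(a)$ and $\her(b')$ have approximate polar decomposition, and
Lemma~\ref{lem:intertwine} gives $A\otimes\Ww\cong C^*(G)\otimes\Ww$.

Finally, $\Ww$ has a $C^*$-diagonal by \cite{L}, and $\Oo_2$ has one by
\cite{SW}. The tensor product of $C_0(G^{(0)})$ with a diagonal in $\Dd$ is a
diagonal in $C^*(G)\otimes\Dd$.
\end{proof}

\end{document}
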